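\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\spn}{span}

\title{Polynomial-time Bayes--Nash Equilibria in Security Games\\ via Vanishing Payoff Manipulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Bayesian simple security game, a defender assigns identical resources to targets, and an attacker with private payoffs chooses a target to attack. Conitzer asked whether a Bayes--Nash equilibrium of such a game can be computed in polynomial time.

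We show that it can. Our algorithm is deterministic, returns an exact equilibrium, and needs no nondegeneracy assumption. It applies to all catcher--evader games, and hence to attackers who strike several targets. The algorithm lets every attacker type misreport his payoffs within prescribed limits, identifies the attacks he can induce by a maximin test, and tightens the limits adaptively. We also show that the problem becomes PPAD-hard if the defender's payoffs depend arbitrarily on the attacker's type, or if each resource can guard only certain targets.
\end{abstract}

\section{Introduction}

Security games describe a defender who has too few resources to protect every target and must therefore randomize \citep{kiek}. She usually knows how much each target is worth to her. She rarely knows how much it is worth to the attacker. The standard model of this uncertainty gives the attacker a private type, drawn from a known distribution.

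With a single type, these games are well understood. If he attacks one target, the defender's equilibrium strategies are her minimax strategies \citep{korzhykjair}. If he attacks several, an equilibrium can still be found in polynomial time \citep{kcp}. With many types, \citet{lck} showed that optimal commitment is NP-hard, and gave an algorithm for Nash equilibrium that is not known to run in polynomial time. This leaves the following question, prepared for a Simons Institute program in 2015 and posted as an open problem in October 2026 \citep{conitzer}:
\begin{center}
\emph{Is there a polynomial-time algorithm for Bayes--Nash equilibrium\\ in Bayesian simple security games?}
\end{center}

Table~\ref{tab:ex} shows one difficulty. Against each of the coverage vectors $(\frac18,0,\frac78)$ and $(\frac12,\frac38,\frac18)$, the three types have best responses that hit three different targets. The defender is then indifferent, so both vectors occur in equilibria. Against their midpoint, types $A$ and $B$ both strictly prefer target 2, and the coverage of target 1 is wasted. Thus the defender's equilibrium strategies need not form a convex set, as they would in a zero-sum game.

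\begin{table}[ht]
\centering
\begin{tabular}{cccc}
\toprule
Type & Target 1 & Target 2 & Target 3\\
\midrule
$A$ & $9/1$ & $8/4$ & $0/0$\\
$B$ & $8/4$ & $9/1$ & $0/0$\\
$C$ & $0/0$ & $0/0$ & $2/1$\\
\bottomrule
\end{tabular}
\caption{The attacker's payoff when his target is uncovered/covered. The types are equally likely. The defender has one resource, and gets $1$ if the attacked target is covered and $0$ otherwise.}
\label{tab:ex}
\end{table}

Our approach resembles an idea from payoff manipulation. \citet{cdl}, extending \citet{birmpas} to game trees, study a follower who reports fake payoffs to a leader. Instead of searching over reports, they ask which \emph{outcomes} some report can induce, and answer by comparing the outcome with maximin values. In our problem nobody lies, but we use inducibility as a relaxation of equilibrium. We allow the attacker types bounded lies, find an outcome they can induce, and drive the size of the lies to zero.

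We obtain three results:
\begin{enumerate}
\item An exact Bayes--Nash equilibrium of every Bayesian simple security game can be computed in polynomial time (Corollary~\ref{cor:main}). This answers the question above.
\item The same holds for all catcher--evader games, the more general class introduced by \citet{lck} (Theorem~\ref{thm:main}).
\item Unless $\mathrm{PPAD}\subseteq\mathrm{FP}$, neither restriction on the defender can be dropped. The problem is PPAD-hard if her payoffs depend on the attacker's type, even with one resource (Theorem~\ref{thm:hard1}). It is also PPAD-hard if each resource is confined to its own pair of targets (Theorem~\ref{thm:hard2}).
\end{enumerate}

\subsection*{Technique Overview}

First, we replace a coverage vector by a \emph{box}, with one interval for each target. Each type may report the payoffs he would have at any point of the box, and different types may choose different points. The attacks that a type can induce in this way are determined by his maximin value over the box. Now fix the marginal value of a resource to the defender. Given any partition of each coordinate into intervals, an ascending procedure finds a box in which inducible attacks are consistent with her incentives. Its running time is polynomial in the total number of intervals.

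Second, we refine the partitions. We need exponentially short intervals, so uniform partitions are too large. The box just found need not contain an equilibrium, so we cannot recurse into it either. Instead we bisect its sides, keep all the other intervals, and solve again. Since the total mass of attacks is conserved, a box that is not yet small has a side that is both long and close to the corresponding coordinate of one fixed solution. We never learn which side it is. But only polynomially many dyadic intervals are long and close, and each round removes one of them. This is the main new step.

Third, we search for the marginal value by bisection. At the end, a mixture of two nearby coverage vectors uses the resources exactly, and one linear program removes the remaining error.

\subsection*{Other Related Work}

Proposition~\ref{prop:maximin} is our analogue of the maximin characterizations of \citet[Proposition 3.4 and Theorem 3.5]{cdl}. Its proof, like theirs, rewards the desired outcome and punishes the alternatives. \citet{gan} study manipulation of a learning defender in security games. For one type who attacks one target, \citet{xu} reduces equilibrium computation to the defender's best-response problem. Theorem~\ref{thm:hard2} shows that such a reduction is unlikely to exist for many types.

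Once the marginal value of a resource is fixed, the game resembles a matching market without quasilinear utilities, with coverage in the role of price. Our ascending procedure is in the tradition of \citet{ck} and \citet{kc}, and Lemma~\ref{lem:cut} is a quantitative form of the argument by which \citet{dg} compare two equilibria. For markets with one agent per item and piecewise-linear utilities, \citet{dhw} present a polynomial-time bidder-optimal mechanism, while \citet{abr} give an FPTAS for rent division and place the exact problem in $\mathrm{PPAD}\cap\mathrm{PLS}$. Our setting has masses given in binary, and supplies that are themselves determined in equilibrium.

Grid refinement is classical in separable convex optimization, where a proximity theorem locates all coordinates at once \citep{hs}. Our analysis needs proximity in only one unknown coordinate. Rounding a very accurate solution by linear programming is standard; see, e.g., \citet{ey}. Polynomial-time algorithms have recently appeared for other fixed-point problems, including ARRIVAL \citep{fankim}, which also involves flow conservation, and $\ell_\infty$-contractions (see \citealp{fearnley}). Our proofs do not use these results.

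\subsection*{Paper Organization}

Section~\ref{sec:pre} defines the games. Section~\ref{sec:box} introduces inducible boxes and shows how to find one. Section~\ref{sec:small} makes the box small, and Section~\ref{sec:exact} derives an exact equilibrium. Section~\ref{sec:hard} proves the hardness results, and Section~\ref{sec:con} concludes. Three routine proofs are deferred to the appendix.

\section{Preliminaries}\label{sec:pre}

All input numbers are rational and written in binary. Running times count bit operations.

\begin{definition}[Bayesian Simple Security Game]
There are a set $T$ of $n$ targets, an integer number $r\le n$ of resources, and an explicitly listed set $\Theta$ of types with probabilities $p_\theta$. The defender covers $r$ targets. Simultaneously the attacker, who knows his type $\theta$, attacks a target $t$. Their payoffs are $U_D^1(t)$ and $U_\theta^1(t)$ if $t$ is covered, and $U_D^0(t)$ and $U_\theta^0(t)$ otherwise, where $U_D^1(t)\ge U_D^0(t)$ and $U_\theta^1(t)\le U_\theta^0(t)$.

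A \textbf{Bayes--Nash equilibrium} consists of a mixed strategy for the defender and one for each type, each of which is a best response to the others.
\end{definition}

Payoffs depend only on marginal probabilities, which leads to the following more general model.

\begin{definition}[Catcher--Evader Game]
The defender chooses $x\in\X$ and each type $\theta$ chooses $y_\theta\in\Y_\theta$, where
\[
\X=\Big\{x\in[0,1]^T:\sum_t w_tx_t=r\Big\},\qquad
\Y_\theta=\Big\{y_\theta\in\prod_t[0,c_{\theta t}]:\sum_t y_{\theta t}=r_\theta\Big\}
\]
are nonempty and $w_t\ge0$. Write $\Y=\prod_\theta\Y_\theta$ and $Y_t=\sum_\theta y_{\theta t}$. The defender maximizes $\sum_t w_tx_tV_t(y)$ and type $\theta$ maximizes $\sum_t y_{\theta t}U_{\theta t}(x_t)$, where
\[
V_t(y)=e_t+d_tY_t,\qquad U_{\theta t}(\xi)=b_{\theta t}-a_{\theta t}\xi,\qquad d_t\ge0,\quad a_{\theta t}\ge0 .
\]
An \textbf{equilibrium} is a pair $(x,y)\in\X\times\Y$ in which every player best-responds.
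\end{definition}

This is the model of \citet{lck}, after rescaling the defender's variables and dropping the payoff terms that a player cannot influence. We also allow $d_t=0$ and $a_{\theta t}=0$.

Call $t$ \emph{used} by $y_\theta$ if $y_{\theta t}>0$, and \emph{available} if $y_{\theta t}<c_{\theta t}$. A type with $r_\theta=\sum_tc_{\theta t}$ has only one strategy, so we delete him and add $d_tc_{\theta t}$ to each $e_t$. Thus every strategy has an available target. If no type is left, the game is a single linear program, so we assume $k=|\Theta|\ge1$. Let $R=\sum_\theta r_\theta$.

Best responses can be certified by thresholds.

\begin{fact}\label{fact:thr}
A strategy $x\in\X$ is a best response to $y$ if there is a number $\lambda$ with $V_t(y)\ge\lambda$ whenever $x_t>0$, and $V_t(y)\le\lambda$ whenever $x_t<1$. A strategy $y_\theta\in\Y_\theta$ is a best response to $x\in[0,1]^T$ if there is a number $\mu_\theta$ with $U_{\theta t}(x_t)\ge\mu_\theta$ for all used $t$, and $U_{\theta t}(x_t)\le\mu_\theta$ for all available $t$.
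\end{fact}

We use two standard properties of rational linear programs \citep[Chapters 10 and 13]{schrijver}. They can be solved in polynomial time, and a finite optimal value is a rational number whose encoding length is bounded by a fixed polynomial in that of the program.

\section{Inducible Boxes under a Fixed Threshold}\label{sec:box}

In this section and the next, we assume that all $a_{\theta t}$ and $d_t$ are positive, and we fix a rational $\varepsilon\in(0,1]$. We also set aside the constraint $\sum_tw_tx_t=r$ and treat the defender's threshold $\lambda$ as given. Section~\ref{sec:exact} returns to the general problem.

\subsection{The Maximin Value Determines the Inducible Attacks}

A \emph{box} is a set $B=\prod_t[\ell_t,h_t]\subseteq[0,1]^T$. Its \emph{sides} $[\ell_t,h_t]$ may be single points. We let a type report any payoff vector $(U_{\theta t}(x_t))_{t\in T}$ with $x\in B$.

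\begin{definition}[Inducible Attack]
A strategy $y_\theta\in\Y_\theta$ is \textbf{inducible in} $B$ if it is a best response to some $x\in B$. Its \textbf{maximin value} is
\[
M_\theta(y_\theta,B)=\max_{s\text{ available}}\ \min_{x\in B}U_{\theta s}(x_s)=\max_{s\text{ available}}U_{\theta s}(h_s).
\]
\end{definition}

\begin{proposition}\label{prop:maximin}
A strategy $y_\theta$ is inducible in $B$ if and only if $U_{\theta t}(\ell_t)\ge M_\theta(y_\theta,B)$ for every used $t$, that is,
\begin{equation}\label{eq:pair}
U_{\theta t}(\ell_t)\ge U_{\theta s}(h_s)\qquad\text{whenever }y_{\theta t}>0\text{ and }y_{\theta s}<c_{\theta s}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{The necessity:} Let $y_\theta$ be a best response to $x\in B$, let $t$ be used, and let $s$ be available. Moving mass from $t$ to $s$ does not help, so $U_{\theta t}(\ell_t)\ge U_{\theta t}(x_t)\ge U_{\theta s}(x_s)\ge U_{\theta s}(h_s)$.

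\textbf{The sufficiency:} Let $M=M_\theta(y_\theta,B)$. Put $x_t=h_t$ if $t$ is not used, and $x_t=\ell_t$ if $t$ is used but not available. Every other target has $U_{\theta t}(h_t)\le M\le U_{\theta t}(\ell_t)$, and we choose $x_t\in[\ell_t,h_t]$ with $U_{\theta t}(x_t)=M$. Fact~\ref{fact:thr} applies with $\mu_\theta=M$.
\end{proof}

For the defender, define the \emph{quota} of target $t$ at coverage $\xi$ by
\[
q_t^\lambda(\xi)=\frac{\lambda-e_t+\varepsilon\xi}{d_t}.
\]
This is the attack mass at which $V_t$ equals $\lambda+\varepsilon\xi$. The term $\varepsilon\xi$ makes it strictly increasing in $\xi$.

\begin{definition}[Inducible Box]
A box $B$ is \textbf{$\lambda$-inducible} if there is a \emph{witness} $y\in\Y$ such that
\begin{enumerate}
\item[(I1)] every $y_\theta$ is inducible in $B$;
\item[(I2)] $Y_t\ge q_t^\lambda(\ell_t)$ whenever $\ell_t>0$;
\item[(I3)] $Y_t\le q_t^\lambda(h_t)$ whenever $h_t<1$.
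\end{enumerate}
\end{definition}

\subsection{Algorithm for Finding an Inducible Box}

A \emph{grid} $G$ divides $[0,1]$, separately for each target, into finitely many consecutive closed intervals of positive length with rational endpoints. We call them \emph{cells}, and write $|G|$ for their total number over all targets. A \emph{box of $G$} consists of one cell for each target.

\begin{theorem}\label{thm:grid}
For every grid $G$ and rational $\lambda$, some box of $G$ is $\lambda$-inducible. Such a box and a witness can be found in time polynomial in the encoding length of the game, $G$, $\lambda$ and $\varepsilon$.
\end{theorem}

The algorithm keeps a box $B$ and an upper bound $\mu_\theta$ on each type's maximin value. Let $P(B,\mu)$ be the polytope of all $y\in\Y$ that satisfy (I2) and
\[
y_{\theta t}=0\ \text{ if }U_{\theta t}(\ell_t)<\mu_\theta,\qquad
y_{\theta t}=c_{\theta t}\ \text{ if }U_{\theta t}(h_t)>\mu_\theta .
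\]
Every $y\in P(B,\mu)$ has $M_\theta(y_\theta,B)\le\mu_\theta$, and has $U_{\theta t}(\ell_t)\ge\mu_\theta$ for all used $t$. So it satisfies (I1) by Proposition~\ref{prop:maximin}. Define
\[
E(y)=\sum_{t:\,h_t<1}\max\{0,\,Y_t-q_t^\lambda(h_t)\},\qquad
W(y)=\sum_{\theta,t}y_{\theta t}U_{\theta t}(h_t).
\]
Condition (I3) says that $E(y)=0$. Call a target $t$ \emph{full} if $h_t<1$ and $Y_t\ge q_t^\lambda(h_t)$. Call it \emph{ready} if it is full and $U_{\theta t}(h_t)\ge\mu_\theta$ for every type $\theta$ who uses it.

\begin{algo}[$\mathtt{Ascend}(G,\lambda)$]\label{alg:ascend}
Let $B$ consist of the lowest cells. For each $\theta$, take a best response $y_\theta$ to the vector $h$ and set $\mu_\theta=M_\theta(y_\theta,B)$. Repeat:
\begin{enumerate}
\item Among the minimizers of $E$ on $P(B,\mu)$, find a $y$ that maximizes $W$.
\item If $E(y)=0$, return $B$ and $y$.
\item If $M_\theta(y_\theta,B)<\mu_\theta$ for some $\theta$, set $\mu_\theta=M_\theta(y_\theta,B)$ and go to Step 1.
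\item Otherwise, choose a ready target and replace its cell by the next higher one.
\end{enumerate}
\end{algo}

We first check that the last step is always possible.

\begin{lemma}\label{lem:ready}
Whenever Algorithm~\ref{alg:ascend} reaches Step 4, some target is ready.
\end{lemma}

\begin{proof}
Since Step 3 did not apply, each type $\theta$ has an available target $s(\theta)$ with $U_{\theta s(\theta)}(h_{s(\theta)})=\mu_\theta$. Since $E(y)>0$, some target $t_0$ has $h_{t_0}<1$ and $Y_{t_0}>q_{t_0}^\lambda(h_{t_0})$.

Suppose that no target is ready. We build a walk from $t_0$. If $t_i$ is full, then some type $\theta_i$ uses $t_i$ and has $U_{\theta_it_i}(h_{t_i})<\mu_{\theta_i}$, and we put $t_{i+1}=s(\theta_i)$. We stop when a target is not full or is repeated. This gives either a simple path from $t_0$ to a target that is not full, or a simple cycle.

On each step of this path or cycle, move mass $\delta>0$ from $y_{\theta_it_i}$ to $y_{\theta_it_{i+1}}$. A decreased coordinate $y_{\theta t}$ is positive and has $U_{\theta t}(h_t)<\mu_\theta$, so $P(B,\mu)$ does not fix it at $c_{\theta t}$. An increased coordinate is below $c_{\theta t}$ and has $U_{\theta t}(\ell_t)\ge U_{\theta t}(h_t)=\mu_\theta$, so it is not fixed at $0$. Hence, for small $\delta$, the new vector satisfies all constraints of $P(B,\mu)$ except possibly (I2).

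\textbf{Case 1: a path.} Only the totals $Y_t$ at its two ends change. For small $\delta$, we still have $Y_{t_0}>q_{t_0}^\lambda(h_{t_0})\ge q_{t_0}^\lambda(\ell_{t_0})$, and the last target is still not full. So (I2) holds and $E$ decreases by $\delta$, a contradiction.

\textbf{Case 2: a cycle.} No total changes, so (I2) holds and $E$ is unchanged. Every move strictly increases $W$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
\textbf{Correctness.} We check that $P(B,\mu)$ is never empty. Initially (I2) is vacuous, and the initial $y$ lies in $P(B,\mu)$ by Proposition~\ref{prop:maximin} and the choice of $\mu$. After Step 3, the same $y$ is feasible: used targets still have $U_{\theta t}(\ell_t)\ge\mu_\theta$, and available ones have $U_{\theta t}(h_t)\le\mu_\theta$ by the definition of $M_\theta$.

In Step 4, the old $h_t$ becomes the new $\ell_t$. Readiness gives (I2) at $t$, and gives $U_{\theta t}(\ell_t)\ge\mu_\theta$ for the types who use $t$. The values $U_{\theta t}(h_t)$ only decrease. So $y$ is again feasible. When the algorithm returns, $y$ satisfies (I1)--(I3).

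\textbf{Complexity.} Cells only move upward, so Step 4 is executed fewer than $|G|$ times. Each $\mu_\theta$ only decreases, and always equals $U_{\theta t}(\xi)$ for the upper endpoint $\xi$ of a cell of some target $t$. So Step 3 changes $\mu$ fewer than $k|G|$ times. Step 1 consists of two linear programs of polynomial encoding length.
\end{proof}

Letting the cells shrink gives a reference point, which we need only in the analysis.

\begin{corollary}\label{cor:exist}
For every rational $\lambda$, there is $x^*\in[0,1]^T$ such that the box $\{x^*\}$ is $\lambda$-inducible.
\end{corollary}

\section{Shrinking the Misreports}\label{sec:small}

This section finds an inducible box with exponentially short sides, using a grid of polynomial size. Let $a_{\min}$ and $a_{\max}$ be the smallest and largest of the $a_{\theta t}$, and put
\[
\kappa=a_{\max}/a_{\min},\qquad K=3(3\kappa)^n .
\]
Only $\log K$ will enter the running time.

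\subsection{Comparing Two Inducible Boxes}

Let $B=\prod_t[\ell_t,h_t]$ be $\lambda$-inducible with witness $y$, and let $B'=\prod_t[\ell'_t,h'_t]$ be $\lambda'$-inducible with witness $y'$. Define
\[
\gap_t=\max\{0,\ \ell_t-h'_t,\ \ell'_t-h_t\},\qquad
\spn_t=\max\{h_t,h'_t\}-\min\{\ell_t,\ell'_t\}.
\]
These are the distance between the two sides at $t$ and the diameter of their union. The next lemma says that the boxes cannot be well separated on some targets and nearly equal on all the others. It places no bound on the lengths of the separated sides.

\begin{lemma}\label{lem:cut}
Let $\rho>0$ and $|\lambda-\lambda'|\le\varepsilon\rho$. Suppose that every target has $\spn_t\le\rho$ or $\gap_t>\kappa\rho$. Then every target has $\spn_t\le\rho$.
\end{lemma}

\begin{proof}
By symmetry between the boxes, it suffices to show that $S=\{t:\ell_t-h'_t>\kappa\rho\}$ is empty. A target $s\notin S$ has $\spn_s\le\rho$ or $\ell'_s-h_s>\kappa\rho$. In both cases,
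\begin{equation}\label{eq:out}
h_s-\ell'_s\le\rho .
\end{equation}

We claim that $\sum_{t\in S}y_{\theta t}\le\sum_{t\in S}y'_{\theta t}$ for every $\theta$. Otherwise, since $y_\theta$ and $y'_\theta$ have the same total, there are $t\in S$ and $s\notin S$ with $y_{\theta t}>y'_{\theta t}$ and $y_{\theta s}<y'_{\theta s}$. Then $t$ is used and $s$ is available in $y_\theta$, while $s$ is used and $t$ is available in $y'_\theta$. By \eqref{eq:pair},
\[
U_{\theta t}(\ell_t)\ge U_{\theta s}(h_s)\qquad\text{and}\qquad U_{\theta s}(\ell'_s)\ge U_{\theta t}(h'_t).
\]
Adding these inequalities and using \eqref{eq:out} gives
\[
a_{\max}\rho\ \ge\ a_{\theta s}(h_s-\ell'_s)\ \ge\ a_{\theta t}(\ell_t-h'_t)\ >\ a_{\min}\kappa\rho=a_{\max}\rho ,
\]
which is impossible. The claim follows, and so $\sum_{t\in S}Y_t\le\sum_{t\in S}Y'_t$.

On the other hand, each $t\in S$ has $\ell_t>0$ and $h'_t<1$. It also has $\lambda+\varepsilon\ell_t>\lambda'+\varepsilon h'_t$, because $\kappa\ge1$. Conditions (I2) and (I3) give
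\[
Y_t\ge q_t^\lambda(\ell_t)>q_t^{\lambda'}(h'_t)\ge Y'_t .
\]
Therefore $S$ is empty.
\end{proof}

\begin{corollary}\label{cor:gap}
Let $\eta>0$ and $|\lambda-\lambda'|\le\varepsilon\eta$. If $\spn_t\le3\max\{\eta,\gap_t\}$ for every $t$, then $\spn_t\le K\eta$ for every $t$.
\end{corollary}

\begin{proof}
Let $\rho_i=(3\kappa)^i\eta$. One of the $n+1$ disjoint intervals $(\rho_i,\rho_{i+1}]$, $0\le i\le n$, contains none of the $n$ numbers $\gap_t$. For this $i$, put $\rho=3\rho_i$, so that $\eta\le\rho\le K\eta$. A target with $\gap_t\le\rho_i$ has $\spn_t\le\rho$. Every other target has $\gap_t>\rho_{i+1}=\kappa\rho$. Now apply Lemma~\ref{lem:cut}.
\end{proof}

\subsection{Algorithm for Finding a Small Inducible Box}

\begin{theorem}\label{thm:small}
Given rational numbers $\lambda$ and $\eta\in(0,1)$, a $\lambda$-inducible box with all sides of length at most $\eta$ can be found, with a witness, in time polynomial in the encoding length of the game, $\lambda$, $\varepsilon$ and $\eta$.
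\end{theorem}

\begin{algo}[$\mathtt{Refine}(\lambda,\eta)$]
Start with the grid $G$ that has the single cell $[0,1]$ for each target. Repeat:
\begin{enumerate}
\item Let $(B,y)=\mathtt{Ascend}(G,\lambda)$.
\item If every side of $B$ has length at most $\eta$, return $B$ and $y$.
\item Otherwise, replace each of the $n$ cells of $B$ by its two halves. Keep all other cells of $G$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
\textbf{Correctness.} A returned box is $\lambda$-inducible by Theorem~\ref{thm:grid}, and is small by Step 2.

\textbf{Complexity.} Fix a point $x^*$ as in Corollary~\ref{cor:exist}. Let $D=\lceil\log_2(K/\eta)\rceil$ and $\eta_0=2^{-D}$. Every cell is a dyadic interval $[i2^{-j},(i+1)2^{-j}]$. Call a dyadic interval $I\subseteq[0,1]$ \emph{critical for $t$} if its length satisfies
\[
|I|>\eta_0\qquad\text{and}\qquad \operatorname{dist}(x^*_t,I)\le|I| .
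\]
A critical interval has $0\le j<D$ and $2^jx^*_t-2\le i\le2^jx^*_t+1$. So there are at most $4nD$ pairs $(t,I)$ with $I$ critical for $t$.

Consider a round in which no side $I_t$ of $B$ is critical for its target, and compare $B$ with $B'=\{x^*\}$. For each $t$, either $|I_t|\le\eta_0$ or $|I_t|<\gap_t$. Hence
\[
\spn_t\le\gap_t+|I_t|\le2\max\{\eta_0,\gap_t\}.
\]
Corollary~\ref{cor:gap} gives $|I_t|\le\spn_t\le K\eta_0\le\eta$ for all $t$, so the algorithm stops in this round.

Thus every round but the last bisects a cell that is critical for its target. That interval is never again a cell of this target. So there are at most $4nD+1$ rounds. Throughout, $|G|\le n(4nD+1)$, and every endpoint is a multiple of $2^{-4nD}$. Since $D=O(n\log(3\kappa)+\log(1/\eta))$, each round takes polynomial time by Theorem~\ref{thm:grid}.
\end{proof}

\section{Computing an Exact Equilibrium}\label{sec:exact}

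We now restore the resource constraint and allow $a_{\theta t}$ and $d_t$ to be zero.

\begin{theorem}\label{thm:main}
An exact equilibrium of every catcher--evader game can be computed in deterministic polynomial time.
\end{theorem}

\subsection{Rounding by a Linear Program}

Given a box $B$ and a vector $\bar y\in\Y$, let $\mathrm{LP}(B,\bar y)$ be the following program in the variables $x,y,\lambda,\mu,z$. Minimize $z$ subject to $z\ge0$, $x\in\X$, $y\in\Y$ and, for all $\theta$ and $t$,
\begin{align}
U_{\theta t}(x_t)&\ge\mu_\theta-z&&\text{if }\bar y_{\theta t}>0,& y_{\theta t}&=0&&\text{otherwise};\label{lp1}\\
U_{\theta t}(x_t)&\le\mu_\theta+z&&\text{if }\bar y_{\theta t}<c_{\theta t},& y_{\theta t}&=c_{\theta t}&&\text{otherwise};\label{lp2}\\
V_t(y)&\ge\lambda-z&&\text{if }\ell_t>0,& x_t&\le z&&\text{otherwise};\label{lp3}\\
V_t(y)&\le\lambda+z&&\text{if }h_t<1,& x_t&\ge1-z&&\text{otherwise}.\label{lp4}
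\end{align}

\begin{lemma}\label{lem:round}
There is a polynomial $\pi$ with the following property. If the game has encoding length $L$ and $\mathrm{LP}(B,\bar y)$ has a feasible solution with $z<2^{-\pi(L)}$, then the pair $(x,y)$ in every optimal solution is an equilibrium.
\end{lemma}

\begin{proof}
The box $B$ and the vector $\bar y$ only select which constraints appear. All coefficients come from the game. So the encoding length of the program, and hence of its optimal value, is bounded by a polynomial in $L$ alone. Choose $\pi$ so that a positive optimal value is at least $2^{-\pi(L)}$. Under the hypothesis, the optimal value is then $0$. With $z=0$, constraints \eqref{lp1}--\eqref{lp4} imply the conditions of Fact~\ref{fact:thr}.
\end{proof}

\subsection{Algorithm for an Exact Equilibrium}

Let $A=\max_{\theta,t}a_{\theta t}$, and let $\varepsilon$ be the largest power of $1/2$ with $\varepsilon\le1$ and $(A+R+1)\varepsilon<2^{-\pi(L)}$. The \emph{perturbed game} has coefficients $a_{\theta t}+\varepsilon$ and $d_t+\varepsilon$, and is otherwise unchanged. We apply Sections~\ref{sec:box} and~\ref{sec:small} to the perturbed game, with this $\varepsilon$. In particular, $K$, the quotas and inducibility refer to the perturbed game. The symbols $U_{\theta t}$ and $V_t$ and the program $\mathrm{LP}$ refer to the original game. Put $\eta=\varepsilon/K$.

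\begin{algo}[$\mathtt{Equilibrium}$]\leavevmode
\begin{enumerate}
\item Set $\lambda^-=\min_te_t-2$ and $\lambda^+=1+\max_t\big(e_t+(d_t+\varepsilon)R\big)$. Let $(B^\pm,y^\pm)=\mathtt{Refine}(\lambda^\pm,\eta)$.
\item While $\lambda^+-\lambda^->\varepsilon\eta$, let $\lambda=(\lambda^-+\lambda^+)/2$ and $(B,y)=\mathtt{Refine}(\lambda,\eta)$. If $\sum_tw_th_t\ge r$, replace $(\lambda^-,B^-,y^-)$ by $(\lambda,B,y)$. Otherwise, replace $(\lambda^+,B^+,y^+)$ by it.
\item Solve $\mathrm{LP}(B^-,y^-)$ and return the pair $(x,y)$ of an optimal solution.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Correctness.} The algorithm maintains
\begin{equation}\label{eq:inv}
\sum_tw_t\ell^+_t\ \le\ r\ \le\ \sum_tw_th^-_t .
\end{equation}
Indeed, at the initial $\lambda^-$ all quotas are negative, so (I3) forces $h^-_t=1$ for all $t$. At the initial $\lambda^+$ all quotas exceed $R$, so (I2) forces $\ell^+_t=0$ for all $t$. As $\X$ is nonempty, \eqref{eq:inv} holds initially. Step 2 preserves it because $\ell\le h$.

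Consider the final boxes $B^-$ and $B^+$. Their sides have length at most $\eta$, so $\spn_t\le\gap_t+2\eta\le3\max\{\eta,\gap_t\}$. Corollary~\ref{cor:gap} gives $\spn_t\le K\eta=\varepsilon$ for all $t$. By \eqref{eq:inv}, some convex combination $x$ of $\ell^+$ and $h^-$ belongs to $\X$. Each $x_t$ lies in the convex hull of the two sides at $t$, and therefore
\begin{equation}\label{eq:near}
|x_t-\ell^-_t|\le\varepsilon\qquad\text{and}\qquad|x_t-h^-_t|\le\varepsilon .
\end{equation}

Take this $x$, together with $y=y^-$, $\lambda=\lambda^-$ and $z=(A+R+1)\varepsilon$. Let $\mu_\theta$ be the maximin value of $y^-_\theta$ over $B^-$ in the perturbed game, whose attacker payoffs are $U_{\theta t}(\xi)-\varepsilon\xi$. We verify that this solution is feasible for $\mathrm{LP}(B^-,y^-)$.
\begin{itemize}
\item If $y^-_{\theta t}>0$, then $U_{\theta t}(\ell^-_t)-\varepsilon\ell^-_t\ge\mu_\theta$ by Proposition~\ref{prop:maximin}. By \eqref{eq:near}, $U_{\theta t}(x_t)\ge\mu_\theta-A\varepsilon$.
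\item If $y^-_{\theta t}<c_{\theta t}$, then $U_{\theta t}(h^-_t)-\varepsilon h^-_t\le\mu_\theta$. By \eqref{eq:near}, $U_{\theta t}(x_t)\le\mu_\theta+(A+1)\varepsilon$.
\item If $\ell^-_t>0$, then (I2) reads $V_t(y)+\varepsilon Y_t\ge\lambda+\varepsilon\ell^-_t$, so $V_t(y)\ge\lambda-R\varepsilon$. If $\ell^-_t=0$, then $x_t\le\varepsilon$ by \eqref{eq:near}.
\item If $h^-_t<1$, then (I3) reads $V_t(y)+\varepsilon Y_t\le\lambda+\varepsilon h^-_t$, so $V_t(y)\le\lambda+\varepsilon$. If $h^-_t=1$, then $x_t\ge1-\varepsilon$ by \eqref{eq:near}.
\end{itemize}
The remaining constraints hold because $y=y^-$. Since $z<2^{-\pi(L)}$, Lemma~\ref{lem:round} shows that the output is an equilibrium of the original game.

\textbf{Complexity.} The number $\varepsilon$ has encoding length polynomial in $L$. Hence so do the perturbed game, $\kappa$, $K$, $\eta$ and the initial $\lambda^\pm$. Step 2 therefore has polynomially many iterations, and every $\lambda$ it uses has polynomial encoding length. Each iteration takes polynomial time by Theorem~\ref{thm:small}, and Step 3 is one linear program.
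\end{proof}

Passing from marginals back to mixed strategies answers Conitzer's question.

\begin{corollary}\label{cor:main}
An exact Bayes--Nash equilibrium of every Bayesian simple security game can be computed in deterministic polynomial time, with each mixed strategy supported on at most $n$ pure strategies. This remains true if type $\theta$ attacks $n_\theta$ distinct targets and payoffs add over the attacked targets.
\end{corollary}

\section{Beyond Simple Games: Two Hard Extensions}\label{sec:hard}

Our algorithm uses two features of the defender. Her incentive to cover a target depends only on the total mass of attacks on it, and one threshold describes her best responses. This section shows that the problem becomes hard when either feature is removed.

\subsection{When the Defender's Payoffs Depend on the Type}

Here the defender has payoffs $U_D^1(\theta,t)\ge U_D^0(\theta,t)$. A pair of mixed strategies in a bimatrix game is a \emph{$\delta$-well-supported equilibrium} if every action played with positive probability earns within $\delta$ of a best response. \citet{cdt} proved that finding a $(1/m)$-well-supported equilibrium of an $m\times m$ game with payoffs in $[0,1]$ is PPAD-hard.

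\begin{theorem}\label{thm:hard1}
If the defender's payoffs may depend on the attacker's type, then computing a Bayes--Nash equilibrium is PPAD-hard, even with one resource.
\end{theorem}

\begin{proof}
Take an $m\times m$ bimatrix game and shift its payoffs into $[1,2]$. We simulate its standard symmetrization. The targets are the rows and the columns, which form two groups. For $t$ and $s$ in different groups, let $C_{ts}$ be the payoff of the player who plays $t$ against $s$. Within a group, let $C_{ts}=0$.

Put $N=8m^2$. For each ordered pair $(t,s)$ from different groups and each $j\in\{1,\dots,N\}$, create a type $(t,s,j)$. All types are equally likely. At $s$, this type gets $0$ if it is uncovered and $-1$ if it is covered. Regardless of coverage, he gets $-j/N$ at $t$ and $-2$ at every other target. The defender gets $C_{ts}$ if he attacks $t$ and $t$ is covered, and $0$ in all other cases.

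Let $x$ be the defender's distribution over targets in an equilibrium. Type $(t,s,j)$ attacks $t$ if $j<Nx_s$, and attacks $s$ if $j>Nx_s$. So the probabilities with which the types $(t,s,\cdot)$ attack $t$ sum to a number in $[Nx_s-1,Nx_s]$. The defender's payoff from covering $t$, multiplied by $|\Theta|/N$, thus lies in $[(Cx)_t-\gamma,(Cx)_t]$, where $\gamma=2m/N=1/(4m)$. Since she best-responds,
\begin{equation}\label{eq:ws}
x_t>0\quad\Longrightarrow\quad(Cx)_t\ge\max_{t'}(Cx)_{t'}-\gamma .
\end{equation}

Let $\beta\le1/2$ be the mass of $x$ on the lighter group. Some target $t$ in the other group has $x_t>0$, and it has $(Cx)_t\le2\beta$. Every target $t'$ in the lighter group has $(Cx)_{t'}\ge1-\beta$. By \eqref{eq:ws}, $\beta\ge(1-\gamma)/3\ge1/4$. Normalize $x$ on each group. By \eqref{eq:ws} again, the two resulting strategies form a $4\gamma$-well-supported equilibrium, and $4\gamma=1/m$.
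\end{proof}

\subsection{When Resources Are Confined to Given Targets}

Now the defender's payoffs are again independent of the type, but each resource must be assigned to a target on its own list.

We reduce from \textsc{Pure-Circuit}, which is PPAD-complete \citep{pure}. An instance consists of nodes and gates, and each node is an output of exactly one gate. The task is to give each node a value in $\{0,1,\bot\}$ so that all gates are satisfied:
\begin{itemize}
\item A NOR gate has inputs $u,v$ and output $w$. If both inputs are $0$, the output must be $1$. If some input is $1$, the output must be $0$.
\item A PURIFY gate has input $u$ and outputs $v,w$. At least one output must be in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs must equal it.
\end{itemize}

\begin{theorem}\label{thm:hard2}
If each resource has its own list of targets, then computing a Bayes--Nash equilibrium is PPAD-hard, even if the lists are disjoint and have size two.
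\end{theorem}

\begin{proof}
We first build a directed graph with a threshold on each arc. For a NOR gate, add the arcs $u\to w$ and $v\to w$, with threshold $1/2$. For a PURIFY gate, add two new nodes $v',w'$, the arc $u\to v'$ with threshold $1/3$, the arc $u\to w'$ with threshold $2/3$, and the arcs $v'\to v$ and $w'\to w$ with threshold $1/2$. Let $m$ be the number of arcs.

Each node $v$ has two targets $v^{\mathrm{in}},v^{\mathrm{out}}$ and one resource confined to them. The defender gets $m+2$ from an attack on a covered in-target, $1$ from an attack on a covered out-target, and $0$ from an attack on an uncovered target. The following types are equally likely, and each gets $-2$ at all targets not mentioned.
\begin{itemize}
\item For each node $v$, one type gets $0$ at $v^{\mathrm{out}}$, regardless of coverage.
\item For each arc $u\to v$ with threshold $\tau$, one type gets $-\tau$ at $v^{\mathrm{in}}$, regardless of coverage. At $u^{\mathrm{out}}$, he gets $0$ if it is uncovered and $-1$ if it is covered.
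\end{itemize}

Fix an equilibrium, and let $x_v$ be the probability that $v^{\mathrm{out}}$ is covered. The type of the arc $u\to v$ attacks $v^{\mathrm{in}}$ if $x_u>\tau$, and attacks $u^{\mathrm{out}}$ if $x_u<\tau$. Counting each type as one unit, the attack mass on $v^{\mathrm{out}}$ is between $1$ and $m+1$. The defender's payoff is a sum over her resources, so each is placed optimally. Consequently:
\begin{enumerate}
\item[(a)] If some arc $u\to v$ has $x_u$ above its threshold, then covering $v^{\mathrm{in}}$ is worth at least $m+2$, and $x_v=0$.
\item[(b)] If every arc $u\to v$ has $x_u$ below its threshold, then covering $v^{\mathrm{in}}$ is worth $0$, and $x_v=1$.
\end{enumerate}

Give node $v$ the value $x_v$ if $x_v\in\{0,1\}$, and $\bot$ otherwise. By (a) and (b), every NOR gate is satisfied. At a PURIFY gate, applying (a) and (b) along the two paths shows that $x_v=1$ if $x_u>1/3$ and $x_v=0$ if $x_u<1/3$, and likewise for $x_w$ with $2/3$ in place of $1/3$. Since $x_u$ differs from at least one of $1/3$ and $2/3$, some output is in $\{0,1\}$. If $x_u\in\{0,1\}$, both outputs equal $x_u$.
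\end{proof}

\section{Conclusion and Future Works}\label{sec:con}

We have shown that exact equilibria of Bayesian simple security games, and of all catcher--evader games, can be computed in polynomial time. The maximin test for inducibility turns each grid into a tractable relaxation, and conservation of attack mass guarantees that every refinement makes progress.

Our running time depends on the bit length of the payoffs, and we have not tried to optimize its exponent. We leave open whether a strongly polynomial algorithm exists. Our results also do not determine the worst-case running time of the algorithm of \citet{lck}. Finally, the reduction in Theorem~\ref{thm:hard2} uses many different lists, and it would be interesting to settle the case of a constant number of resource classes.

\appendix

\section{Omitted Proof from Section~\ref{sec:pre}}

\begin{proof}[Proof of Fact~\ref{fact:thr}]
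For any $x'\in\X$ we have $\sum_tw_t(x'_t-x_t)=0$. So the gain from deviating to $x'$ equals
\[
\sum_tw_t(x'_t-x_t)(V_t(y)-\lambda).
\]
If $x'_t>x_t$, then $x_t<1$ and $V_t(y)\le\lambda$. If $x'_t<x_t$, then $x_t>0$ and $V_t(y)\ge\lambda$. Hence no term is positive. In the same way, no term of $\sum_t(y'_{\theta t}-y_{\theta t})(U_{\theta t}(x_t)-\mu_\theta)$ is positive for any $y'_\theta\in\Y_\theta$.
\end{proof}

\section{Omitted Proof from Section~\ref{sec:box}}

\begin{proof}[Proof of Corollary~\ref{cor:exist}]
Apply Theorem~\ref{thm:grid} to the grid whose cells all have length $2^{-i}$, obtaining a box $B^i$ and a witness $y^i$. By compactness, along a subsequence, $\ell^i$ and $h^i$ converge to a common point $x^*$, and $y^i$ converges to some $y^*\in\Y$.

If $y^*_{\theta t}>0$ and $y^*_{\theta s}<c_{\theta s}$, then the same holds for $y^i$ when $i$ is large. Taking limits in \eqref{eq:pair} gives $U_{\theta t}(x^*_t)\ge U_{\theta s}(x^*_s)$, so (I1) holds by Proposition~\ref{prop:maximin}. If $x^*_t>0$, then $\ell^i_t>0$ for large $i$, and (I2) passes to the limit. If $x^*_t<1$, then $h^i_t<1$ for large $i$, and (I3) passes to the limit. Thus $y^*$ is a witness for $\{x^*\}$.
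\end{proof}

\section{Omitted Proof from Section~\ref{sec:exact}}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The simple game is the case $n_\theta=1$. Types with $p_\theta=0$ do not affect the defender, so we remove them and give them pure best responses at the end. For the remaining types, define a catcher--evader game with the same $r$ by
\begin{gather*}
w_t=1,\qquad e_t=0,\qquad d_t=U_D^1(t)-U_D^0(t),\\
c_{\theta t}=p_\theta,\qquad r_\theta=n_\theta p_\theta,\qquad b_{\theta t}=U_\theta^0(t),\qquad a_{\theta t}=U_\theta^0(t)-U_\theta^1(t).
\end{gather*}
For a profile of mixed strategies, let $x_t$ be the probability that $t$ is covered, and let $y_{\theta t}/p_\theta$ be the probability that type $\theta$ attacks $t$. Then $(x,y)\in\X\times\Y$. The defender's expected payoff is $\sum_tY_tU_D^0(t)+\sum_tx_tV_t(y)$, and she cannot influence the first sum. The expected payoff of type $\theta$ is $p_\theta^{-1}\sum_ty_{\theta t}U_{\theta t}(x_t)$. Therefore any mixed strategies whose marginals form an equilibrium $(x,y)$ are a Bayes--Nash equilibrium.

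Compute such a pair by Theorem~\ref{thm:main}. We realize $x$ by the standard method of systematic sampling. Divide $[0,r)$ into consecutive half-open intervals of lengths $x_t$. Draw $\xi$ uniformly from $[0,1)$, and cover the targets whose intervals meet $\xi+\mathbb Z$. Since $x_t\le1$, exactly $r$ targets are covered, and $t$ is covered with probability $x_t$. The fractional parts of the endpoints divide $[0,1)$ into at most $n$ intervals, and the covered set is constant on each. So the distribution can be listed in polynomial time. The same construction realizes each $y_\theta/p_\theta$, whose coordinates sum to the integer $n_\theta$.
\end{proof}

\end{document}
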